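\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ln}{Ln}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Recovery of Probability Densities and Datasets from Random Persistence Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a random persistence diagram retains the whole sampling density of its underlying data, up to isometry.
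In every dimension $d\ge2$, a bounded density on $\R^d$ is determined by the distributions of the \v Cech diagrams of its samples, and no smoothness is required.
In all sufficiently large dimensions, a single \v Cech or Vietoris--Rips diagram is enough.
Precisely, if the density is continuous and positive on a connected domain, the diagram of a large sample determines the exact mutual positions of all but an asymptotic fraction $e^{-cd^2}$ of the datapoints.
The recovered fraction converges to a constant which does not depend on the density.
As a result, a kernel density estimate computed from one diagram is consistent, and for H\"older densities of order at most one it converges at the rate which is minimax for the raw data.
Only homology of degrees $0$ and $1$ is used.
\end{abstract}

\section{Introduction}
In topological data analysis (TDA), a dataset is replaced by its persistence diagram, a list of the scales at which holes in the data open and close \citep{EH}.
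Any test or classifier applied afterward can detect only what the diagram has kept.
In this work, we prove that random persistence diagrams keep the entire density of the underlying data, apart from its placement in space.

The distribution of a random diagram has become a standard statistical object.
\citet{MM} estimate it with a kernel density on the space of diagrams, with the aim of describing the geometry of the random data behind it, and they stress that features of brief persistence carry much of this geometry.
Distributions of diagrams of random samples serve as invariants of metric measure spaces in \citep{BGMP,GM}, and their intensity functions are estimated in \citep{CD,WKR}.
One question underlies all of these methods: if two sampling densities are not related by an isometry, must their diagrams have different distributions?
To our knowledge, this question has remained open.

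The large sample theory suggests a negative answer.
After rescaling, the diagram of a large sample converges to a deterministic measure \citep{HST}, which depends on a regular density $f$ only through the distribution of the value of $f$ at a sample point \citep{DP}.
\citet{VFKS} construct statistical models whose parameters cannot be identified from limiting Betti numbers, and \citet{BS} prove that the limiting distribution of death-to-birth ratios does not depend on $f$ at all.

Deterministic inverse results, surveyed in \citep{OS}, typically use more than one diagram.
For example, a shape is determined by diagrams labeled by directions \citep{TMB}, and a finite metric space by diagrams labeled by its small subsets \citep{SWB}.
Without labels, very different datasets may share a diagram \citep{SK}.
The work closest to ours is \citep{BHLLT}, from which we take the idea of applying unlabeled rigidity theory \citep{GTT} to persistence.
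It shows that a generic dataset is determined by its Vietoris--Rips diagrams if an associated graph is globally rigid, and it gives a local criterion for \v Cech diagrams.
These criteria concern a given dataset as a whole.
They do not say how much of a random sample is determined, or whether its density is.

We give three results.
First, for every $d\ge2$, the distributions of \v Cech diagrams determine an arbitrary bounded density on $\R^d$ up to isometry.
Second, when $d$ exceeds an absolute constant, one \v Cech or Vietoris--Rips diagram of a large sample from a regular density determines nearly all of the sample itself, up to a single isometry.
Third, in the same setting, the density can be estimated from that one diagram at the usual nonparametric rate.
There is no conflict with the limit theorems above, since the information is carried by algebraic relations among many features, and these relations are lost in the limiting measure.

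For the first result, we replace each point of an arbitrary configuration by a tiny piece of a lattice, designed so that the diagram determines the enlarged configuration.
M\"untz's theorem then removes the effect of the added points.
For the other two, we show that the edges whose lengths appear in the diagram contain a giant subgraph of very high connectivity.
By theorems of \citet{Vil} and \citet{GGJ}, such a subgraph can be rebuilt from its unlabeled edge lengths.

Background on persistence is given in Section \ref{sect:TDA}, and the necessary rigidity theory in Section \ref{sect:rigid}.
Section \ref{sect:main} contains the results.
Identifiability (Thm.~\ref{thm:ident}) is treated in Subsection \ref{sub:ident}, and reconstruction (Thm.~\ref{thm:rec}) and estimation (Thm.~\ref{thm:kde}) in Subsection \ref{sub:rec}, followed by examples in Subsection \ref{sub:ex}.
Section \ref{sect:disc} discusses limitations and open problems.
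The three theorems are proved in the appendices.

\section{Topological Background}\label{sect:TDA}
Throughout, $d\ge 2$ and $B(x,r)$ is an open Euclidean ball.
We first fix the two filtrations and then identify the interpoint distances which their diagrams record.

\begin{defn}
Let $X\subset\R^d$ be finite.
A nonempty subset of $X$ is a simplex of the \v Cech complex at radius $r$ if it lies in a closed ball of radius $r$, and of the Vietoris--Rips complex if its diameter is at most $2r$.
For either filtration, $\D(X)$ denotes the persistence diagram in degrees $0$ and $1$ over a fixed field, without features of zero persistence.
We write $L(\D)$ for the set of numbers $2r$, where $r$ is a finite death value of degree $0$ or a birth value of degree $1$ in $\D$.
\end{defn}

The diagram $\D(X)$ is invariant under isometries, and it has $|X|$ features of degree $0$, counting the infinite one.

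\begin{defn}
The lens of two points is $\Ln(x,y)=B(x,|x-y|)\cap B(y,|x-y|)$.
In a locally finite set $X$, the relative neighborhood graph (RNG) joins $x$ and $y$ when $\Ln(x,y)$ contains no point of $X$.
The Gabriel graph joins them when the closed ball with diameter $xy$ contains no third point of $X$.
We let $G(X)$ be the Gabriel graph in the \v Cech case and the RNG in the Vietoris--Rips case.
\end{defn}

Every RNG edge is a Gabriel edge.
A finite set is \emph{generic} if its coordinates are algebraically independent over $\Q$.
A sample from a density is almost surely generic, and the distances in a generic set are distinct.
The next lemma is known (compare \citep{BE,KMRT}).

\begin{lemma}\label{lem:edges}
If $X$ is generic, then $L(\D(X))$ is the set of edge lengths of $G(X)$.
\end{lemma}
\begin{proof}
A death of degree $0$ or a birth of degree $1$ requires a new edge, so consider the radius $r=|x-y|/2$.
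If $xy\notin G(X)$, then $xy$ enters together with a triangle whose other two edges are older.
No component dies and no new $1$-dimensional class appears.
If $xy\in G(X)$, then $xy$ is the only simplex entering at $r$, so it either merges two components or creates a class.
This uniqueness is clear for Vietoris--Rips.
For \v Cech, the smallest ball enclosing a simplex is the smallest circumscribed ball of one of its faces.
Its squared radius is a rational function of the coordinates, which by genericity differs from $|x-y|^2/4$ unless the face is $xy$.
\end{proof}

\section{Rigid Subsets of a Dataset}\label{sect:rigid}
Lemma \ref{lem:edges} provides lengths, but it does not say which edges they belong to.
In this section we recall when unlabeled lengths suffice.

\begin{defn}
A graph is globally rigid in $\R^d$ if, for each generic placement of its vertices, every placement with the same edge lengths is its image under an isometry.
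A graph is $k$-connected if it has more than $k$ vertices and stays connected when fewer than $k$ vertices are deleted.
\end{defn}

From now on, $k=d(d+1)$.
We use three published results.
\begin{itemize}
\item[(R1)] Every $k$-connected graph is globally rigid in $\R^d$ \citep{Vil}.
\item[(R2)] Let $H$ be globally rigid in $\R^d$ with at least $d+2$ vertices, and let $H'$ be a graph without isolated vertices.
Suppose that each is placed generically in $\R^d$ and that some bijection between their edges preserves lengths.
Then this bijection is induced by a graph isomorphism \citep{GGJ}.
\item[(R3)] The cone over a graph which is globally rigid in $\R^j$ is globally rigid in $\R^{j+1}$ \citep{CW}. Cycles are globally rigid in $\R^1$.
\end{itemize}
We also need three standard gluing operations; the last is a special case of \citep{CJW}.

\begin{lemma}\label{lem:glue}
Global rigidity in $\R^d$ is preserved by (i) taking the union of two graphs which share $d+1$ vertices, (ii) adding a vertex with $d+1$ neighbors, and (iii) joining two disjoint graphs by $t=\binom{d+1}{2}+1$ disjoint edges.
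\end{lemma}
\begin{proof}
Parts (i) and (ii) hold because a point is determined by its distances to $d+1$ affinely independent points.
In (iii), a second placement may be assumed to fix the first graph and to move the other by an isometry $g$.
The joining edges $a_ib_i$ then satisfy $|a_i-gb_i|^2=|a_i-b_i|^2$.
For $g\neq\mathrm{id}$, this is a nontrivial polynomial condition on each pair $(a_i,b_i)$.
So the $t$-tuples of pairs which admit such a $g$ form a semialgebraic set over $\Q$ of dimension at most $\binom{d+1}{2}+t(2d-1)<2dt$.
This set contains no generic tuple.
\end{proof}

Similarly, $k$-connectivity is preserved by the union of two graphs sharing $k$ vertices, and by adding a vertex with $k$ neighbors.

\begin{defn}
Given a diagram $\D$ and a finite set $Y\subset\R^d$, let $G_{\D}(Y)$ join the points of $Y$ whose distance lies in $L(\D)$.
We call $Y$ a solution of $\D$ if $Y$ is congruent to a generic set, $|Y|\ge d+2$, and $G_\D(Y)$ is globally rigid.
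\end{defn}

\begin{prop}\label{prop:decode}
Let $X$ be generic.
The solutions of $\D(X)$ are exactly the congruent copies of those subsets of $X$ which have at least $d+2$ points and induce a globally rigid subgraph of $G(X)$.
\end{prop}
\begin{proof}
Write $\D=\D(X)$.
By Lemma \ref{lem:edges}, $G_\D(X)=G(X)$, so these subsets are solutions.
Conversely, let $Y$ be a generic solution.
The edges of $G_\D(Y)$ have distinct lengths, and each has the length of exactly one edge of $G(X)$.
These edges of $G(X)$ form a graph without isolated vertices on some $Y'\subset X$.
By (R2), the correspondence of edges comes from a bijection $Y\to Y'$, and by global rigidity this bijection is a congruence.
\end{proof}

\begin{remark}
A finite diagram has finitely many solutions up to congruence, since a solution is determined by a graph whose edges carry distinct lengths from $L(\D)$.
Being a solution is a Borel condition, because $Y$ is congruent to a generic set exactly when $gY$ is generic for a set of isometries $g$ of positive Haar measure.
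By the Lusin--Novikov theorem, all choices of solutions below can be made measurably.
\end{remark}

\section{Recovery from Random Persistence Diagrams}\label{sect:main}
Let $X_n$ consist of $n$ independent points drawn from a probability density $f$ on $\R^d$.
Two densities are \emph{congruent} if $f'=f\circ g$ almost everywhere for some isometry $g$.
Congruent densities yield the same distribution of diagrams, so recovery up to congruence is the most one can ask.

\subsection{Identifiability}\label{sub:ident}

\begin{theorem}\label{thm:ident}
Let $d\ge2$, and let $f$ and $f'$ be bounded probability densities on $\R^d$.
If the \v Cech diagram $\D(X_n)$ has the same distribution under $f$ and $f'$ for all sufficiently large $n$, then $f$ and $f'$ are congruent.
\end{theorem}

The proof is in Appendix \ref{app:ident}.
The densities need not be continuous, and their supports may be unbounded or disconnected.
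In particular, the relative positions of distant clusters are identified.
If the sample size is random, a single distribution of diagrams suffices.

\begin{cor}\label{cor:poisson}
Let $N$ be an independent Poisson variable with any fixed positive mean.
The distribution of the \v Cech diagram $\D(X_N)$ determines $f$ up to congruence among bounded densities.
\end{cor}
\begin{proof}
Conditioning on the number of features of degree $0$ gives the distribution of $\D(X_n)$ for every $n$.
\end{proof}

\begin{remark}\label{rmk:stable}
Bounded Lipschitz functions separate probability measures on a metric space.
Thus, in Cor.~\ref{cor:poisson}, any two incongruent densities are distinguished by the mean of some statistic which is Lipschitz for the bottleneck distance.
\end{remark}

\subsection{Reconstruction and Estimation from One Diagram}\label{sub:rec}
We now observe only one diagram, of either filtration.

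\begin{defn}
The reconstruction $\Psi(\D)$ is a solution $Y$ of $\D$ with the largest cardinality among those for which $G_\D(Y)$ is $k$-connected.
If there is none, $\Psi(\D)=\emptyset$.
\end{defn}

The map $\Psi$ uses nothing but $\D$ and $d$.
We consider the following assumptions on $f$.
\begin{itemize}
\item[(A1)] $f$ is continuous and positive on a connected open set $\Omega\subset\R^d$ with $\int_\Omega f=1$.
\item[(A2)] $f$ is locally $\beta$-H\"older on $\Omega$ for some $0<\beta\le1$.
\end{itemize}
Nothing is assumed about the boundary of $\Omega$ or the tails of $f$.

\begin{theorem}\label{thm:rec}
There are absolute constants $c>0$ and $d_0$ with the following property.
For each $d\ge d_0$ and each of the two filtrations, there is a number $\theta\ge1-e^{-cd^2}$ such that, for every $f$ satisfying (A1):
\begin{itemize}
\item[(i)] almost surely, $\Psi(\D(X_n))=g_n(Y_n)$ for an isometry $g_n$ and a subset $Y_n\subset X_n$;
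\item[(ii)] $|Y_n|/n\to\theta$ in probability as $n\to\infty$.
\end{itemize}
\end{theorem}

The lost points are asymptotically spread in proportion to $f$, so the recovered points can be smoothed without an extra asymptotic bias.
Let $K$ be a bounded radial probability density supported in the unit ball.
For a bandwidth $h>0$, define
\begin{equation}\label{eq:kde}
\hat f(x)=\frac1{\theta nh^d}\sum_{y\in\Psi(\D(X_n))}K\Big(\frac{x-y}{h}\Big).
\end{equation}
This is a function of the diagram alone.

\begin{theorem}\label{thm:kde}
Let $d\ge d_0$, let $f$ satisfy (A1), and let $g_n$ be as in Thm.~\ref{thm:rec}.
If $h\to0$ and $nh^d\to\infty$, then $\E\int_{\R^d}|\hat f\circ g_n-f|\to0$.
If (A2) also holds and $h=n^{-1/(2\beta+d)}$, then for every compact $\Omega_0\subset\Omega$,
\[
\E\int_{\Omega_0}|\hat f\circ g_n-f|=O\big(n^{-\beta/(2\beta+d)}\big).
\]
\end{theorem}

This is the classical minimax rate for a $\beta$-H\"older density when the sample itself is observed.
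Both theorems are proved in Appendix \ref{app:rec}.

\begin{cor}\label{cor:tv}
Let $d\ge d_0$, and let $f,f'$ be incongruent densities which each satisfy (A1).
For either filtration, the total variation distance between the two distributions of $\D(X_n)$ tends to $1$.
\end{cor}
\begin{proof}
The function $g\mapsto\|f\circ g-f'\|_1$ is continuous and positive, and tends to $2$ as $|g(0)|\to\infty$.
So its infimum $\delta$ is positive.
By Thm.~\ref{thm:kde}, the event $\inf_g\|\hat f\circ g-f\|_1<\delta/2$ has probability tending to $1$ under $f$ and to $0$ under $f'$.
\end{proof}

\subsection{Examples}\label{sub:ex}

\begin{example}
Let $f=\nu*N(0,\sigma^2I)$, where $\nu$ is any probability measure and $\sigma>0$ is known.
The noisy circles and the pinched curve studied in \citep{MM} have this form.
Such an $f$ is bounded, positive, and Lipschitz, so it meets all of our assumptions on the density.
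Since Gaussian convolution is injective, Thm.~\ref{thm:ident} shows that the distributions of the diagrams determine the signal $\nu$ up to isometry, however large the noise.
\end{example}

\begin{example}
Consider the uniform densities on a ball and on a cube, both of volume one.
They have the same distribution of density values, so the limit theorems quoted in the introduction cannot separate them.
For $d\ge d_0$, Cor.~\ref{cor:tv} separates them with one diagram.
\end{example}

\begin{example}
No bounded range of sample sizes suffices in Thm.~\ref{thm:ident}.
Fix $N\ge2$.
Let $\gamma$ be the standard Gaussian density, let $\alpha$ be the polar angle of the first two coordinates, and put
\[
f_\pm=\gamma\cdot\big(1+\tfrac13\cos\alpha\pm\tfrac13\cos N\alpha\big).
\]
These densities are incongruent because their essential suprema differ.
For $n\le N$, expand $\prod_{i\le n}f_\pm(x_i)$ in exponentials and average over rotations of the first two coordinates.
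The surviving terms have frequencies in $\{0,\pm1,\pm N\}$ with sum zero.
Then $N$ and $-N$ occur equally often, so the sign in $f_\pm$ cancels.
Hence $\D(X_n)$ has the same distribution under $f_+$ and $f_-$ for all $n\le N$.
\end{example}

\section{Discussion and Conclusions}\label{sect:disc}
Theorem \ref{thm:ident} supplies the identifiability on which inference from distributions of diagrams depends.
With Poisson sample sizes, any two-sample test which is consistent for distributions of \v Cech diagrams is consistent against every pair of incongruent bounded densities.
Theorems \ref{thm:rec} and \ref{thm:kde} show that, in high dimension, a diagram is close to a re-encoding of the data.
The proof locates this information in features which are born or die at the scale of the interpoint spacing, which are usually discarded as noise.

The single-diagram results have two limitations.
First, they use exact birth and death values.
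We claim neither an efficient algorithm for $\Psi$ nor its stability under rounding, and stable statistics are obtained only in the sense of Remark \ref{rmk:stable}.
Second, the constant $d_0$ given by our proof is very large, and we have not computed it.
The Gabriel graph of a Poisson process has $2^{d-1}$ edges per point, against $d$ degrees of freedom.
This count suggests, but does not prove, that a positive fraction of the data can be recovered from a \v Cech diagram in quite low dimensions.

It also remains to extend Thm.~\ref{thm:ident} to the Vietoris--Rips filtration, and to treat noiseless data on a submanifold, where samples need not be generic.

\appendix
\section{Proof of Theorem \ref{thm:ident}}\label{app:ident}
Let $dg$ be the Haar measure on the isometry group given by the uniform probability on $O(d)$ and Lebesgue measure on translations.
It is invariant under left and right multiplication and under inversion.
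For a configuration of any size $n$, define
\[
F_f(x_1,\dots,x_n)=\int\prod_{i=1}^nf(gx_i)\,dg .
\]
This function is symmetric and finite.
It is continuous because $f$ is bounded and translation is continuous in $L^1$.
Our goal is to show that $F_f=F_{f'}$.
Let $U_n$ be the set of configurations of $n$ distinct points whose Gabriel graph is globally rigid.
It is open, since Gabriel edges survive small perturbations.

\begin{lemma}\label{lem:Un}
For all sufficiently large $n$, $F_f=F_{f'}$ on $U_n$.
\end{lemma}
\begin{proof}
For a function $\phi$ on $(\R^d)^n$, put $\bar\phi(x)=\int\phi(gx)\,dg$.
By Fubini's theorem,
\begin{equation}\label{eq:unfold}
\E\,\bar\phi(X_n)=\int\phi\,F_f .
\end{equation}
Let $\phi$ be symmetric and continuous with compact support in $U_n$, where $n\ge d+2$.
By Prop.~\ref{prop:decode}, $\bar\phi(X_n)$ almost surely equals the value of $\bar\phi$ at an $n$-point solution of $\D(X_n)$ if one exists, and equals $0$ otherwise.
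It is therefore a function of the diagram.
So $\int\phi F_f=\int\phi F_{f'}$, and continuity finishes the proof.
\end{proof}

Next we build elements of $U_n$ which collapse onto a prescribed configuration.
Let $\Gamma\subset\R^d$ be the lattice $A_d^*$.
Its Gram matrix is rational and its Delaunay cells are simplices.
Each lattice point has $2^d-1\ge d+1$ opposite pairs of Delaunay neighbors, one pair for each pair of opposite facets of the permutohedron \citep{CS}.

Every Delaunay edge $xy$ of $\Gamma$ is a Gabriel edge.
Indeed, some closed ball has $x,y$ on its boundary and contains no other lattice point.
The same holds for its reflection through $(x+y)/2$, and the two balls cover the ball with diameter $xy$.

Call a finite subset of $\Gamma$ \emph{braced} if the Delaunay edges between its points form a globally rigid graph.

\begin{lemma}\label{lem:cluster}
Let $w_1,\dots,w_s\in\Q\Gamma$ be vectors, none orthogonal to a Delaunay edge, with $\ip{w_i}{w_j}<|w_j|^2$ for $i\ne j$.
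Let $T_j\subset\Gamma\cap w_j^\perp$ be finite and nonempty.
Let $\mathcal N$ be the set of cardinalities of braced sets $V$ for which there is an integer $N>0$ with
\begin{equation}\label{eq:ports}
Nw_j+T_j\subset V\subset\{x:\ip{x}{w_j}\le N|w_j|^2\}\qquad\text{for all }j.
\end{equation}
Then $\sum_{n\in\mathcal N}1/n=\infty$.
\end{lemma}
\begin{proof}
The $d$-simplices around a $(d-2)$-simplex of the triangulation form a \emph{wheel}.
Its graph is a $(d-1)$-fold cone over a cycle, and so is globally rigid by (R3).
For a finite family $\mathcal F$ of $d$-simplices, let $V(\mathcal F)$ be the vertex set of all wheels around their $(d-2)$-faces.
The wheels of one simplex share its $d+1$ vertices, and two simplices with a common facet share a wheel.
By Lemma \ref{lem:glue}(i), $V(\mathcal F)$ is braced whenever $\mathcal F$ is connected through facets.
Fix $D$ larger than the diameter of every $V(\{\sigma\})$.

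Let $N$ be large with all $Nw_j\in\Gamma$; the constants in this proof do not depend on $N$.
The \emph{$j$-depth} of $x$ is $N|w_j|-\ip{x}{w_j}/|w_j|$.
Each lattice point has at least $d+1$ neighbors whose $j$-depth is greater by at least a fixed positive amount.
Start with $Nw_j+T_j$, and repeatedly adjoin the deeper neighbors of every point reached whose $j$-depth is at most $D$.
The process ends with a set at bounded distance from $Nw_j$.
Call its points \emph{shallow} if their $j$-depth is at most $D$, and \emph{deep} otherwise.
By the hypothesis on the $w_i$, all their other depths are at least $cN$.

Let $\mathcal F$ consist of the closed $d$-simplices which meet a segment from $0$ to a deep point, for any $j$.
This family is connected through facets and has $O(N)$ members.
All depths exceed $D$ along these segments, so $V(\mathcal F)$ lies in the half-spaces of Eq.~\eqref{eq:ports}.
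It also contains the deep points.
For each $j$, add the shallow points in order of decreasing $j$-depth.
By Lemma \ref{lem:glue}(ii), the result is braced, and it satisfies Eq.~\eqref{eq:ports}.

The same remains true as we enlarge $\mathcal F$, one adjacent simplex at a time, until it includes all simplices meeting $B(0,cN)$ for a small $c$.
The cardinality grows in bounded steps from at most $CN$ to at least $c'N^d$.
Since $d\ge2$, these ranges cover a half-line as $N$ runs through an arithmetic progression.
Hence $\mathcal N$ is infinite with bounded gaps.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:ident}.}
Fix $m\ge2$ and points $p_1,\dots,p_m\in\Q\Gamma$ such that no difference $w_{ij}=p_j-p_i$ with $i\neq j$ is orthogonal to a Delaunay edge.
Such configurations are dense.
Take a minimal spanning tree of these points.
Its edges are Gabriel edges, which gives $\ip{w_{il}}{w_{ij}}<|w_{ij}|^2$ for distinct tree neighbors $j,l$ of $i$.
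For each tree edge, choose a set $T_{ij}=T_{ji}$ of $\binom{d+1}2+1$ points in $\Gamma\cap w_{ij}^\perp$, which is infinite by rationality.
Lemma \ref{lem:cluster}, applied at each vertex $i$, yields a set $\mathcal N_i$.

Choose any large $n_i\in\mathcal N_i$, with corresponding $V_i$ and $N_i$, and consider
\[
X^\eps=\bigcup_{i=1}^m(p_i+\eps V_i).
\]
For small $\eps>0$, the Delaunay edges inside each cluster are Gabriel edges of $X^\eps$.
For a tree edge $ij$ and $\tau\in T_{ij}$, put $a=p_i+\eps(N_iw_{ij}+\tau)$ and $b=p_j+\eps(N_jw_{ji}+\tau)$.
Then $b-a$ is a positive multiple of $w_{ij}$.
By Eq.~\eqref{eq:ports}, each $x\ne a$ in cluster $i$ satisfies
\[
\ip{x-a}{x-b}=|x-a|^2-\ip{x-a}{b-a}>0,
\]
so it lies outside the closed ball with diameter $ab$.
The same holds in cluster $j$ by symmetry, and in the other clusters because $p_ip_j$ is a Gabriel edge.
Thus $ab$ is a Gabriel edge.
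Applying Lemma \ref{lem:glue}(iii) along the tree shows that $X^\eps\in U_{n_1+\dots+n_m}$.

Now apply Lemma \ref{lem:Un} and let $\eps\to0$.
We obtain
\begin{equation}\label{eq:moments}
\int\prod_{i=1}^mf(gp_i)\,\psi_i(f(gp_i))\,dg=\int\prod_{i=1}^mf'(gp_i)\,\psi_i(f'(gp_i))\,dg
\end{equation}
for $\psi_i(t)=t^{n_i-1}$ and all large $n_i\in\mathcal N_i$.
Let $M$ bound both densities.
Since $\sum_{n\in\mathcal N_i}1/n=\infty$, M\"untz's theorem shows that these powers span a dense subspace of $\{\psi\in C[0,M]:\psi(0)=0\}$.
The measures $\prod_if(gp_i)\,dg$ and $\prod_if'(gp_i)\,dg$ are finite, so Eq.~\eqref{eq:moments} extends to all $\psi_i$ in this space.
Letting $\psi_i$ increase to the indicator of $(0,M]$ gives $F_f(p_1,\dots,p_m)=F_{f'}(p_1,\dots,p_m)$.
By continuity, $F_f=F_{f'}$ everywhere, for every $m\ge2$.

Finally, let $\psi\ge0$ be a function of the distance matrix, and let $u$ be any probability density.
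The function $\phi(x)=\psi(x)u(x_1)$ has $\bar\phi=\psi$.
By Eq.~\eqref{eq:unfold}, the distance matrix of a sample of any size has the same distribution under $f$ and $f'$.
Gromov's reconstruction theorem \citep[Section $3\frac12.5$]{Gro} then gives a measure preserving isometry between the two supports, and this extends to an isometry of $\R^d$.
\hfill$\blacksquare$

\section{Proofs from Section \ref{sub:rec}}\label{app:rec}
By (R1) and Prop.~\ref{prop:decode}, $\Psi(\D(X_n))$ is almost surely congruent to a largest subset $Y_n\subset X_n$ inducing a $k$-connected subgraph of $G(X_n)$, with $Y_n=\emptyset$ if there is none.
This proves Thm.~\ref{thm:rec}(i), and it remains to describe $Y_n$.

Let $\omega_d\le(2\pi e/d)^{d/2}$ be the volume of the unit ball, and let $\lambda$ be Lebesgue measure divided by $\omega_d$, so that $\lambda(B(x,r))=r^d$.
A \emph{standard process} is a Poisson process $\eta$ on $\R^d$ with intensity measure between $\lambda/2$ and $2\lambda$.
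Expected counts are computed with the Mecke formula \citep{LP}.
The dimension is assumed to be large.
The letters $c,C$ denote positive absolute constants, while $c_1,C_1$ may depend on $d$, and later on $f$ and a compact set.

\subsection{Connectivity in a Ball}
The first lemma finds many unobstructed copies of a pattern in a Poisson process.
Its count of disjoint families follows an idea of \citet{ET}.

\begin{lemma}\label{lem:plant}
Fix $m\ge1$ and $\kappa>0$, and put $\eps=e^{-\kappa d}$.
Let $\eta$ be a Poisson process on $W\subset\R^d$ with diffuse intensity $\Lambda$, where $\Lambda(W)\le e^{d/\kappa}$.
Let $Z$ be a random element of a Borel set $E\subset W^m$, and let $O(z)\subset W\setminus\{z_1,\dots,z_m\}$ depend measurably on $z\in E$.
Suppose that
\begin{itemize}
\item[(i)] for each nonempty $J\subset\{1,\dots,m\}$, the vector $(Z_j)_{j\in J}$ has density at most $\eps$ with respect to $\Lambda^{|J|}$;
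\item[(ii)] $\Lambda(O(z))\le\eps$ for all $z\in E$;
\item[(iii)] $\P[p\in O(Z)]\le\eps$ for all $p\in W$.
\end{itemize}
If $d$ is large in terms of $m$ and $\kappa$, then with probability at least $1-e^{-\kappa d^2/2}$ the process $\eta$ contains $k$ disjoint tuples $z\in E$ with $O(z)\cap\eta=\emptyset$.
\end{lemma}
\begin{proof}
Let $q\le\eps$ be the density of $Z$, taken to vanish outside $E$.
Color the points of $\eta$ independently and uniformly with $M=d^3$ colors.
Independently \emph{select} each monochromatic ordered tuple $z$ of distinct points with probability $M^mq(z)\le1$.

The number $N$ of selected tuples of a given color has mean $1$.
In $\E N^2$, identical pairs of tuples contribute $1$, and so do disjoint pairs.
Any other pattern of overlap, in $j$ points, contributes $M^j$ times the integral of a product of two marginal densities of $Z$.
By (i), this is at most $M^m\eps$.
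Hence $\E N^2\le3$ and $\P[N\ge1]\ge1/3$.
The colors are independent, so with probability at least $1-e^{-cd^3}$ there is a family $\mathcal Z$ of at least $d^3/4$ disjoint selected tuples.

Say that $p\in\eta$ \emph{blocks} $z$ if $p\in O(z)$.
By (ii), the expected number of lists of $d$ disjoint pairs, each made of a selected tuple and a point blocking it, is at most $(M\eps)^d$.
By (iii), the expected number of ways in which one point blocks $d$ disjoint selected tuples is at most $\Lambda(W)(M\eps)^d$.
Suppose that neither configuration occurs.
Then a maximal disjoint family of such pairs covers a set $V$ of fewer than $(m+1)d$ points.
Each blocked tuple in $\mathcal Z$ either meets $V$ or is blocked by a point of $V$.
So at most $d|V|\le(m+1)d^2$ tuples in $\mathcal Z$ are blocked, and at least $k$ remain.
The total probability of failure is at most $e^{-cd^3}+(1+e^{d/\kappa})(d^3\eps)^d\le e^{-\kappa d^2/2}$.
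\end{proof}

We apply this lemma to Gaussian patterns.
Call an event \emph{rare} if its probability is at most $e^{-cd}$.
If $V\sim N(u,sI/d)$ with $|u|,s\le C$, then a deviation of $|V|^2$ from $|u|^2+s$ by any fixed amount is rare.
We also use two facts about lenses:
\begin{gather}
p\in\Ln(a,z)\ \Longrightarrow\ \Big\langle z-a,\frac{p-a}{|p-a|}\Big\rangle>\frac{|p-a|}2,\label{eq:half}\\
|z-a|^2\le1.3\ \Longrightarrow\ \lambda(\Ln(a,z))\le0.975^{d/2}.\label{eq:vol}
\end{gather}
The second holds because the lens lies in a ball of radius $\frac{\sqrt3}2|z-a|$.
A point of a set is \emph{separated} if no other point is at distance less than $1/2$.
Put $R=200$, and let $\eta$ be a standard process.

\begin{lemma}\label{lem:paths}
Fix $a,b\in B(v,R)$ with $1/2\le|a-b|\le5$.
The following holds with probability at least $1-e^{-cd^2}$.
If $a$ and $b$ are separated in $\eta\cup\{a,b\}$, then the RNG of this set contains $k$ internally disjoint paths from $a$ to $b$ whose vertices are separated and lie in $B(v,R)$, and whose edges are shorter than $1.2$.
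\end{lemma}
\begin{proof}
Take $v=0$.
Let $U_i$ be a random walk started at $0$ with $N(0,\frac5{4d}I)$ steps.
Put $Z_0=a$, $Z_{100}=b$, and
\[
Z_i=\Big(1-\frac1{10R}\Big)\Big(a+\frac i{100}(b-a)\Big)+U_i-\frac i{100}U_{100},\qquad1\le i\le99.
\]
Consecutive means differ by at most $0.15$.
For $i<j$, the covariance of $Z_j-Z_i$ is $s_{j-i}I/d$, where $s_j=\frac54\,j(100-j)/100$.
Here $s_1=s_{99}=1.2375$, and $2.45\le s_j\le31.25$ for $2\le j\le98$.
In particular, a step with squared length above $1.3$ is rare.

Fix $p\in B(0,R+2)$.
If $|p-a|\ge1/2$, then $p\in\Ln(Z_0,Z_1)$ is rare by Eq.~\eqref{eq:half}, since $0.15<1/4$.
The same holds for the last lens if $|p-b|\ge1/2$.
Every other step has an endpoint $Z_i$ with $s_i\ge2.45$, so it is rare for $p$ to lie in its lens.
It is also rare that $|p-Z_i|<1/2$ for some $1\le i\le99$.

For nonempty $J\subset\{1,\dots,99\}$, the vector $(Z_j)_{j\in J}$ has covariance $\Sigma_J\otimes I/d$.
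Its density with respect to $\lambda^{|J|}$ is at most
\begin{equation}\label{eq:dens}
(\det\Sigma_J)^{-d/2}e^{(|J|d-\chi_J)/2},
\end{equation}
where the Gaussian quadratic form $\chi_J$ is chi-squared with $|J|d$ degrees of freedom.
For this bridge, $\det\Sigma_J$ equals $(5/4)^{|J|}/100$ times the product of the gaps of $J\cup\{0,100\}$.
Hence $\det\Sigma_J\ge(5/4)^{|J|}(100-|J|)/100\ge1.2$; by log-concavity, the last bound needs checking only at $|J|=1$ and $|J|=99$.

Let $E$ be the event that all of the following hold:
\begin{itemize}
\item every step has squared length at most $1.3$, and $|Z_j-Z_i|^2\ge s_{j-i}-0.1$ for all $i<j$;
\item $b$ is not in the first lens and $a$ is not in the last;
\item every $Z_i$ lies in $B(0,R)$;
\item $\chi_J\ge(|J|-0.1)d$ for every $J$.
\end{itemize}
The complement of $E$ is rare; for the third condition, note that $(R-0.1)^2+31.25<R^2-1$.
On $E$, no vertex of the path lies in any of its lenses, and each internal vertex is at distance at least $1$ from all other vertices.

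Let $W=B(0,R+2)\setminus(B(a,\frac12)\cup B(b,\frac12))$.
Let $O(z)$ consist of the points of $W\setminus\{z_1,\dots,z_{99}\}$ which lie in one of the $100$ lenses or in a ball $B(z_i,\frac12)$ with $1\le i\le 99$.
We apply Lemma \ref{lem:plant} to $(Z_1,\dots,Z_{99})$ conditioned on $E$, with a small absolute $\kappa$.
Condition (i) holds because Eq.~\eqref{eq:dens} is at most $(e^{0.1}/1.2)^{d/2}$ on $E$, and $e^{0.1}<1.2$.
Condition (ii) follows from Eq.~\eqref{eq:vol}, and (iii) was shown above.
The resulting tuples are the required paths.
\end{proof}

Points with very close neighbors need a separate argument, because those neighbors block a large share of the directions.

\begin{lemma}\label{lem:attach}
Fix $a\in\R^d$.
With probability at least $1-e^{-cd^2}$, the point $a$ has $k$ separated neighbors at distance less than $1.2$ in the RNG of $\eta\cup\{a\}$.
\end{lemma}
\begin{proof}
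Let $Z\sim N(a,\frac5{4d}I)$ and $E_0=\{1.2\le|Z-a|^2\le1.3\}$.
Let $W=B(a,2)\setminus B(a,\frac12)$, and let $O(z)$ be the part of $\Ln(a,z)\cup B(z,\frac12)$ in $W\setminus\{z\}$.
On $E_0$, the density of $Z$ with respect to the intensity $\Lambda$ is at most $2(0.8e^{0.04})^{d/2}$.
By Eqs.~\eqref{eq:half} and \eqref{eq:vol}, there is an absolute $\gamma\in(0,1)$ such that $e^{-\gamma d}$ bounds this density and $\Lambda(O(z))$ on $E_0$, as well as $\P[E_0^c]$ and $\P[p\in O(Z)]$ for each $p\in W$.

Condition on the points $a+t_iu_i$ of $\eta$ in $B(a,\frac12)$, where $|u_i|=1$.
By Eq.~\eqref{eq:half}, none of them lies in $\Ln(a,Z)$ on the event
\[
E_1=\{|\ip{Z-a}{u_i}|\le t_i/2\text{ for all }i\}.
\]
The $i$-th slab has probability at least $t_i$, by concavity of this probability in $t_i\in[0,\frac12]$.
The inequality of \citet{Sid} states that the Gaussian measure of an intersection of centered slabs is at least the product of their measures.
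So $\P[E_1]\ge\prod_it_i$.
Moreover,
\[
\E\prod_it_i^{-d/2}\le\exp\Big(2\int_0^{1/2}t^{-d/2}\,d\,t^{d-1}\,\mathrm{d}t\Big)\le e^4.
\]
By Markov's inequality, $\prod_it_i\ge e^{-\gamma d/2}$ except with probability $e^{4-\gamma d^2/4}$.
In that case $\P[E_0\cap E_1]\ge\frac12e^{-\gamma d/2}$, and Lemma \ref{lem:plant} applies to $Z$ conditioned on $E_0\cap E_1$, with $m=1$ and $\kappa=\gamma/3$.
The resulting points are at distance more than $1/2$ from $B(a,\frac12)$, so they are separated neighbors of $a$.
\end{proof}

The points of $d^{-1/2}\Z^d$ will be called \emph{sites}.
Each is the center of a closed cube of diameter $1$.
Two sites are \emph{adjacent} if their cubes share a facet, and \emph{$*$-adjacent} if their cubes meet.

\begin{defn}
A site $v$ is good if $|\eta\cap B(v,2)|\ge k$ and there is a set $S_v$, with $\eta\cap B(v,10)\subset S_v\subset\eta\cap B(v,R)$, on which the RNG edges of $\eta$ shorter than $2$ form a $k$-connected graph.
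We fix one such set for each good site.
Other sites are bad.
\end{defn}

Goodness depends only on $\eta\cap B(v,R+2)$.
If $v,w$ are good and $*$-adjacent, then $S_v\cap S_w\supset\eta\cap B(v,2)$.
So the union of the $S_v$ over a finite connected set of good sites is $k$-connected.

\begin{prop}\label{prop:good}
Each site is bad with probability at most $e^{-cd^2}$.
\end{prop}
\begin{proof}
The number of sites in $B(v,R)$ and the expected numbers of points and pairs of $\eta$ there are at most $e^{Cd\log d}$.
Thus, with probability at least $1-e^{-cd^2}$, the conclusion of Lemma \ref{lem:paths} holds for all eligible pairs of points in this ball, and that of Lemma \ref{lem:attach} holds for all points and sites in it.
Let $S$ be the set of separated points of $\eta$ in $B(v,R)$.
Every location in $B(v,R-2)$ has $k$ points of $S$ within distance $1.7$.

Delete fewer than $k$ points, and let $a,b\in S$ survive.
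Take a chain of locations in $B(v,R-2)$ with steps of length at most $1$, which starts within distance $2$ of $a$ and ends within distance $2$ of $b$.
Choosing a surviving point near each location gives a sequence in $S$ from $a$ to $b$ with steps of length at most $5$.
Distinct consecutive terms are joined by $k$ internally disjoint paths in $S$, and one of these survives.
Hence $S$ is $k$-connected.
Each remaining point of $\eta\cap B(v,10)$ has $k$ neighbors in $S$ and may be added.
\end{proof}

\subsection{Percolation and Locality}
A \emph{cluster} is a $*$-connected component of bad sites.
The \emph{hull} $\hat A$ of a finite cluster $A$ is the set of sites from which every path of adjacent sites to infinity meets $A$.
It lies in the convex hull of $A$.
A site is \emph{free} if it belongs to no hull; a free site is good when all clusters are finite.

\begin{lemma}\label{lem:perc}
For a standard process, all clusters are almost surely finite, and each site is free with probability at least $1-e^{-cd^2}$.
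Moreover, even if up to two fixed points are added to the process,
\begin{equation}\label{eq:hulls}
\P[\text{some hull meeting }B(x,T)\text{ has diameter greater than }t]\le C_1(1+T)^de^{-c_1t}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Delta=2R+4$, and suppose that a $*$-path of bad sites starts at $w_1$ and ends at distance at least $t$ from it.
Let $w_{i+1}$ be the site following the last visit of the path within distance $\Delta$ of $w_i$.
This gives $j=\lfloor t/(\Delta+1)\rfloor+1$ bad sites at mutual distances greater than $\Delta$, with consecutive distances at most $\Delta+1$.
Their states are independent, and there are at most $e^{Cjd\log d}$ such sequences.
By Prop.~\ref{prop:good}, such a path exists with probability at most $e^{-cd^2j}$.
In particular, clusters are finite.
Each added point affects at most one of the $w_i$, which costs a factor $C_1$.

If $v\in\hat A$, then $A$ contains sites $v+se_1$ and $v-s'e_1$ with $s,s'\ge0$.
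So a bad $*$-path from $v+se_1$ reaches distance $s$.
Summing over $s$ bounds the probability that $v$ is not free.
If a hull of diameter $s$ meets $B(x,T)$, then its cluster lies in $B(x,T+s)$ and contains a path reaching distance $s$.
Summing over starting sites and over $\lfloor s\rfloor$ gives Eq.~\eqref{eq:hulls}.
\end{proof}

Let $\partial A$ be the set of sites outside $\hat A$ which are $*$-adjacent to $A$.
These sites are good.
By \citet[Lemma 2.23]{Kes}, see also \citep{Tim}, the set $\partial A$ is connected under ordinary adjacency.
We record three facts about hulls.
\begin{itemize}
\item[(H1)] A site $w\notin\hat A$ which is $*$-adjacent to a site $u\in\hat A$ lies in $\partial A$.
Indeed, a shortest path from $w$ to $u$ must meet $A$.
\item[(H2)] If $\hat A$ is maximal among hulls, then every site of $\partial A$ is free.
Suppose instead that $\partial A$ meets a hull $\hat A'$.
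The sites in $A$ or $*$-adjacent to $A$ form a connected set which avoids $A'$, and so this set lies in $\hat A'$.
Then $\hat A\subsetneq\hat A'$.
\item[(H3)] If a path between two free sites meets only clusters of diameter at most $t$, then its ends are joined by a path of good sites within distance $t+1$ of it.
Indeed, the sites just before the first visit and just after the last visit to a cluster $A$ lie in $\partial A$, and we may detour through $\partial A$.
\end{itemize}
By Eq.~\eqref{eq:hulls}, almost surely every hull lies in a maximal one.

We now show that membership in a large $k$-connected subgraph is decided locally.
Let $\mathcal E(x,T)$ be the event that all hulls meeting $B(x,T)$ have diameter at most $T/100$.

\begin{lemma}\label{lem:local}
Let $T\ge10^5$ and $x\in\eta$, and suppose that $\mathcal E(x,T)$ holds.
For any finite set $X$ which agrees with $\eta$ in $B(x,T)$, the following are equivalent:
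\begin{itemize}
\item[(a)] $x$ lies in a $k$-connected subgraph of $G(X)$ which is not contained in $B(x,T/10)$;
\item[(b)] $x$ lies in a $k$-connected subgraph of $G(\eta)$ which is contained in $B(x,T/10)$ and contains $S_v$ for a free site $v$.
\end{itemize}
\end{lemma}
\begin{proof}
The two graphs agree in $B(x,T/10)$, and $S_w$ is $k$-connected in both for each good $w\in B(x,T/2)$.

Assume (b).
By (H2), there is a free site whose distance from $x$ is between $T/5$ and $T/3$.
By (H3), it is joined to $v$ by a path of good sites in $B(x,T/2)$.
Adding the sets $S_w$ along this path gives (a).

Assume (a), and let $H$ be the vertex set of the subgraph.
Let $v$ be a site whose cube contains $x$.
If $v$ is free, then $S_v$ gives (b).
Otherwise, take a maximal hull $\hat A\ni v$.
Let $I$ be the set of points of $\eta$ in the cubes of $\hat A$, and let $S=\bigcup_{w\in\partial A}S_w$.
Then $S$ is $k$-connected and $I\cup S\subset B(x,T/10)$.

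No edge of $G(X)$ joins a point $y\in I\setminus S$ to a point $y'\notin I\cup S$.
Indeed, by (H1) the segment $yy'$ meets the cube of some $w\in\partial A$, and both of its ends lie outside $B(w,10)$.
So the ball with diameter $yy'$ contains $B(w,2)$, which contains points of $X$.

Now delete fewer than $k$ points from $H'=(H\cap I)\cup S$.
A surviving point of $H'\setminus S$ is still joined within $H$ to a vertex outside $B(x,T/10)$.
This path meets $S$ no later than it leaves $I$, and the remainder of $S$ is connected.
Thus $H'$ is $k$-connected, and (b) follows from (H2).
\end{proof}

For $x\in X$ and $r>0$, let $\xi_r(x,X)$ be the indicator that $x$ lies in a $k$-connected subgraph of $G(X\cap B(x,r))$ which is not contained in $B(x,r/10)$.
This indicator is unchanged when $x$, $X$, and $r$ are rescaled together.

Let $10^5\le T\le T'$.
Condition (a) at $T'$ implies (a) at $T$, and (b) at $T$ implies (b) at $T'$.
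So Lemma \ref{lem:local} gives $\xi_T=\xi_{T'}$ on $\mathcal E(x,T)\cap\mathcal E(x,T')$.
If $\eta'$ is a standard process together with $x$ and at most one other fixed point, Eq.~\eqref{eq:hulls} therefore yields
\begin{equation}\label{eq:stab}
\P[\xi_T(x,\eta')\ne\xi_{T'}(x,\eta')]\le C_1e^{-c_1T},\qquad0<T\le T'.
\end{equation}
Let $\eta_0$ have intensity $\lambda$.
By Eq.~\eqref{eq:stab}, we may define
\[
\theta=\lim_{T\to\infty}\E\,\xi_T(0,\eta_0\cup\{0\}),
\]
and the error at level $T$ is at most $C_1e^{-c_1T}$.
Let $Q$ be the cube of the site $0$.
If $0$ is free, every point of $\eta_0\cap Q$ satisfies (b) for large $T$.
Since $1/\lambda(Q)\le(2\pi e)^{d/2}$, the Mecke formula, the Cauchy--Schwarz inequality, and Lemma \ref{lem:perc} give
\[
1-\theta\le\frac{\E\big[\,|\eta_0\cap Q|\,;\ 0\text{ is not free}\big]}{\lambda(Q)}
\le\Big(1+\frac1{\lambda(Q)}\Big)^{1/2}\P[0\text{ is not free}]^{1/2}\le e^{-cd^2}.
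\]

\subsection{Proofs of Theorems \ref{thm:rec} and \ref{thm:kde}}
Fix $d$ large enough for the preceding results and for $\theta\ge0.9$.
Let $f$ satisfy (A1), and fix a compact $\Omega_1\subset\Omega$ with $\int_{\Omega_1}f\ge0.9$.
Put $r_n=n^{-1/d}\log^2n$ and $\zeta=\xi_{r_n}$, and let $P_n$ be a Poisson process with intensity $nf$.
Dilation by $s_x=(\omega_dnf(x))^{1/d}$ turns $P_n$ into a process whose intensity relative to $\lambda$ is the rescaled function $f/f(x)$.

A \emph{block} is a maximal vertex set inducing a $k$-connected subgraph.
Distinct blocks share fewer than $k$ vertices.

\begin{lemma}\label{lem:block}
With probability $1-O(1/n)$, the graph $G(X_n)$ has a block $Y$ such that
\[
Y\cap\Omega_1=\{x\in X_n\cap\Omega_1:\zeta(x,X_n)=1\}.
\]
\end{lemma}
\begin{proof}
Since $\P[|P_n|=n]\ge cn^{-1/2}$, it suffices to prove the statement for $P_n$ with error $O(n^{-2})$.
Cover $\Omega_1$ by finitely many open balls $B_j$, with centers $x_j$ and connected union, such that the doubled balls $2B_j$ lie in $\Omega$ and $\frac12\le f/f(x_j)\le2$ on $2B_j$.
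Dilate $P_n\cap2B_j$ by $s_{x_j}$ and extend it to a standard process.
Put $T=s_{x_j}r_n$, which is of order $\log^2n$.
By Eq.~\eqref{eq:hulls}, with probability $1-O(n^{-2})$, for every $j$ all hulls meeting the dilated ball $2B_j$ have diameter at most $T/100$.

On this event, (H3) shows that the sets $S_v$ of all free sites in $\frac32B_j$ lie in one block $Y^j$ of $G(P_n)$.
Let $x\in P_n\cap B_j$.
If $\zeta(x,P_n)=1$, then (b) of Lemma \ref{lem:local} holds, and so $x\in Y^j$.
Conversely, if $x\in Y^j$, then (a) holds with $X$ the dilated process $P_n$.
Hence (b) holds, and $\zeta(x,P_n)=1$.

If $B_i$ meets $B_j$, then for large $n$ their intersection contains one of the sets $S_v\subset Y^j$, by (H2).
Its points have $\zeta=1$, so they also lie in $Y^i$, and thus $Y^i=Y^j$.
Since the union of the balls is connected, all these blocks coincide.
\end{proof}

The last lemma is a stabilization estimate of the kind used in \citep{PY}.

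\begin{lemma}\label{lem:lln}
There is a sequence $\delta_n\to0$ such that, for every bounded measurable $\phi$ supported in $\Omega_1$,
\begin{equation}\label{eq:lln}
\E\Big|\frac1n\sum_{x\in X_n}\phi(x)\zeta(x,X_n)-\theta\int\phi f\Big|\le C_1n^{-1/2}\|\phi\|_2+\delta_n\|\phi\|_1.
\end{equation}
Under (A2), one may take $\delta_n=C_1n^{-\beta/d}\log^{2d+2}n$.
\end{lemma}
\begin{proof}
We first treat $P_n$.
Let $w$ be the modulus of continuity of $f$ on a compact neighborhood of $\Omega_1$ in $\Omega$.
Take $x\in\Omega_1$ and $T\le s_xr_n$.
The process $s_x(P_n-x)$ can be coupled to agree with $\eta_0$ in $B(0,T)$, except with probability $C_1T^dw(T/s_x)$.
By Eq.~\eqref{eq:stab},
\[
|\E\,\zeta(x,P_n\cup\{x\})-\theta|\le C_1e^{-c_1T}+C_1T^dw(T/s_x).
\]
Letting $n\to\infty$ and then $T\to\infty$ shows that the left side tends to $0$ uniformly in $x$.
Under (A2), the choice $T=s_xr_n$ gives the stated rate.
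This controls the mean of the sum.

For the variance, take distinct $x,y\in\Omega_1$ and consider
\[
\E\big[\zeta(x,P_n\cup\{x,y\})\,\zeta(y,P_n\cup\{x,y\})\big]-\E\,\zeta(x,P_n\cup\{x\})\ \E\,\zeta(y,P_n\cup\{y\}).
\]
This vanishes by independence if $|x-y|\ge2r_n$.
Otherwise, it vanishes once $\zeta$ is replaced by $\xi_{|x-y|/2}$.
By Eq.~\eqref{eq:stab}, its absolute value is thus at most $C_1\exp(-c_1n^{1/d}|x-y|)$.
The Mecke formula now bounds the variance of $\sum_{x\in P_n}\phi(x)\zeta(x,P_n)$ by $C_1n\|\phi\|_2^2$.
This proves Eq.~\eqref{eq:lln} for $P_n$.

Finally, realize $X_n$ and $P_n$ as initial segments of one i.i.d.\ sequence.
On average they differ by at most $\sqrt n$ points, and $\zeta$ changes at a common point only if an extra point lies within distance $r_n$.
So the two sums differ in expectation by at most $C_1\sqrt n\,(1+nr_n^d)\|\phi\|_1$.
This adds $C_1n^{-1/2}\log^{2d}n$ to $\delta_n$, which is within the stated rate.
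\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rec}(ii).}
Apply Lemma \ref{lem:lln} to the indicator of $\Omega_1$.
By Markov's inequality, outside an event of probability $O(\delta_n+n^{-1/2})$, the block $Y$ of Lemma \ref{lem:block} exists and has at least $0.8n$ points.
Every other block then has at most $0.2n+k$ points, so $Y_n=Y$.
Consequently, $|Y_n\cap\Omega_1|/n\to\theta\int_{\Omega_1}f$ in probability.
The expected fraction of the sample outside $\Omega_1$ is $1-\int_{\Omega_1}f$, which can be made arbitrarily small.
\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:kde}.}
Since $K$ is radial, $\hat f\circ g_n$ is given by Eq.~\eqref{eq:kde} with the sum taken over $Y_n$.
Choose $\Omega_1$ to contain a neighborhood of $\Omega_0$.
For $x\in\Omega_0$, apply Lemma \ref{lem:lln} to $\phi=h^{-d}K((x-\cdot)/h)$.
Here $\|\phi\|_1=1$, $\|\phi\|_2=h^{-d/2}\|K\|_2$, and $|\int\phi f-f(x)|\le w(h)$.
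On the exceptional event of the previous proof, the $L^1$ error is at most $1+1/\theta$.
Integrating over $x$ gives
\[
\E\int_{\Omega_0}|\hat f\circ g_n-f|=O\big((nh^d)^{-1/2}+w(h)+\delta_n\big).
\]
This tends to $0$.
Under (A2), with $h=n^{-1/(2\beta+d)}$, it is $O(n^{-\beta/(2\beta+d)})$, because $\beta/d>\beta/(2\beta+d)$.

Lastly, $\hat f\circ g_n$ is at most $1/\theta$ times the kernel estimate built from all of $X_n$, whose mean converges to $f$ in $L^1$.
So the expected error outside $\Omega_0$ is asymptotically at most $(1+1/\theta)(1-\int_{\Omega_0}f)$.
Letting $\Omega_0$ exhaust $\Omega$ completes the proof.
\hfill$\blacksquare$

\end{document}
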